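\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\begin{document}
\title[Finite universal polytopes of type $\{3,3,4,3,3\}$]
{Finite universal locally toroidal polytopes\\ of type $\{3,3,4,3,3\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite universal locally toroidal regular polytopes of type
$\{3,3,4,3,3\}$, apart from two one-parameter families and three further pairs of toroids.
When both toroids have even parameter the classification is complete.
Three of the finite polytopes are missing from the lists of McMullen and Schulte and of Pasechnik.
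One of them has a group of order $2^{25}3^75^27$, an extension of $S_4\times O_8^+(2){:}S_3$.
Our arguments use no computer, and they replace the coset enumeration behind Pasechnik's example
by a calculation in the Weyl group of type $E_8$.
\end{abstract}

\maketitle

\section{Introduction and results}

Gr\"unbaum's problem \cite{Gr} asks for the finite universal regular polytopes whose facets and
vertex figures are spherical or toroidal. In rank 6 one of the three cases is that of the polytopes
\[
\Gamma(\bs,\bt):=\{\{3,3,4,3\}_{\bs},\{3,4,3,3\}_{\bt}\}.
\]
Each of $\bs,\bt$ is a vector $(q,0,0,0)$ or $(q,q,0,0)$, with \emph{parameter} $q\geq2$.
We omit the commas. Exchanging $\bs$ and $\bt$ gives the dual polytope.

McMullen and Schulte \cite{MS96}, \cite[Sect.~12D]{MS02} listed the finite examples known to them
and conjectured that there are no others, cf. \cite[Problem~18]{SW}.
Monson and Schulte \cite{MoS} constructed finite quotients by modular reduction, for vectors $\bs,\bt$ that
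cannot be chosen independently. Pasechnik \cite{Pa} refuted the conjecture. He showed by coset enumeration that
$\Gamma((2200),(3000))$ is finite, with group $S_4\times\Omega$, where $\Omega:=O_8^+(2){:}S_3$.
He also showed that $\bs=(2000)$ forces $\bt=(2000)$ or $(2200)$.
This leaves the first five entries of Table~\ref{tab}. We add three more.

\begin{theorem}\label{th:fin}
Let $\bs=(2200)$, and let $\bt$ be $(3300)$, $(4000)$ or $(4400)$.
Then $\Gamma(\bs,\bt)$ exists and is finite.
For $\bt=(3300)$ its group has order $2^{25}3^75^27$, and maps onto $S_4\times\Omega$ with kernel of order $2^9$.
In the other two cases the order of the group is $9$ times a power of $2$.
\end{theorem}

\begin{table}[h]
\begin{tabular}{cccc}
\hline
$\bs$ & $\bt$ & group & reference\\
\hline
(2000) & (2000) & a $\{2,3\}$-group & \cite{MS96}\\
(2000) & (2200) & a $\{2,3\}$-group & \cite{MS96}\\
(2200) & (2200) & a $\{2,3\}$-group & \cite{MS96}\\
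(3000) & (3000) & $(3^2\times L_4(3)).2^2$ & \cite{MS96,Pa}\\
(2200) & (3000) & $S_4\times\Omega$ & \cite{Pa}\\
(2200) & (3300) & $[2^9].(S_4\times\Omega)$ & Theorem~\ref{th:fin}\\
(2200) & (4000) & a $\{2,3\}$-group & Theorem~\ref{th:fin}\\
(2200) & (4400) & a $\{2,3\}$-group & Theorem~\ref{th:fin}\\
\hline\\
\end{tabular}
\caption{Finite universal polytopes $\Gamma(\bs,\bt)$, up to duality.\label{tab}}
\end{table}

Our second result shows that there is little room for further examples.

\begin{theorem}\label{th:class}
Suppose that $\Gamma(\bs,\bt)$ exists and is finite. Then, up to duality, either $(\bs,\bt)$ is in
Table~\ref{tab}, or one of the following holds:
\begin{enumerate}
\item[(a)] $\bs=(2200)$, and the parameter of $\bt$ is odd and at least $5$;
\item[(b)] $\bs=(3000)$;
\item[(c)] $\bs=(5000)$, and $\bt$ is $(4000)$, $(3300)$ or $(5000)$.
\end{enumerate}
\end{theorem}

\begin{coro}
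Let both parameters be even. Then $\Gamma(\bs,\bt)$ exists and is finite if and only if, up to duality,
$\bs=\bt=(2000)$, or $\bs=(2200)$ and $\bt$ has parameter $2$ or $4$.
\end{coro}

We do not decide the pairs in (a)--(c) that are not in the table, so the classification remains incomplete.
In case (a) we do show that the vectors $(q000)$ and $(qq00)$ give the same answer, see Lemma~\ref{lem:half}.

Section~\ref{sec:pre} replaces $[3,3,4,3,3]$ by a right-angled subgroup of finite index.
Passing to reflection subgroups in this way is the twisting method of \cite{MS96}.
The subgroup we use is the reflection group of the right-angled hyperbolic $5$-polytope studied in \cite{RT}.
Sections~\ref{sec:row} and~\ref{sec:four} treat $\bs=(2200)$ and prove Theorem~\ref{th:fin}.
Most of the infinite cases come from nonpositive curvature, in Section~\ref{sec:cat}.
The metric there is that of Charney, Davis and Moussong \cite{CDM}, and the idea of coning off cusps is
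familiar from Dehn filling, cf. \cite{FM}. What we add is a sharp estimate for the lengths of loops in the cusps.
Section~\ref{sec:small} deals with three pairs out of reach of this estimate and proves Theorem~\ref{th:class}.

\section{Notation and preliminaries}\label{sec:pre}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$.
Let $W=[3,3,4,3,3]$, with generators $a,b,c,d,e,f$ in the order of the diagram.

Let $\Lambda$ be a lattice similar to $D_4$. Put $\Lambda(q)=q\Lambda$, and let $\Lambda(q\sqrt2)$ be generated by $q$ times
the vectors of second shortest length. These are all the nonzero $F_4$-invariant sublattices.
We call $\lambda$ the \emph{level} of $\Lambda(\lambda)$, and say that $\lambda$ \emph{divides} $\mu$ if
$\Lambda(\mu)\subseteq\Lambda(\lambda)$. The toroid with vector $\bs$ is obtained by factoring out the
translations of level $|\bs|$, the Euclidean length of $\bs$. The levels that occur are
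\[
2,\ 2\sqrt2,\ 3,\ 4,\ 3\sqrt2,\ 5,\ 4\sqrt2,\ 6,\ 7,\ \dots
\]
Let $G(\lambda,\mu)$ be the quotient of $W$ by the normal closure of the translations of level $\lambda$ in
$\langle a,\dots,e\rangle$ and of level $\mu$ in $\langle b,\dots,f\rangle$. Then $G(\lambda,\mu)\cong G(\mu,\lambda)$.
If $\Gamma(\bs,\bt)$ exists, its group is $G(|\bs|,|\bt|)$, cf. \cite[Sect.~4A]{MS02}.

\subsection{A star-shaped subgroup}
The element $d$ has four conjugates $d_1=d,d_2,d_3,d_4$ under $S_4=\langle a,b,c\rangle$. They commute, since $(cd)^4=1$.
Put $d_5=f$. Comparing presentations gives $W=N\rtimes S_4$, where $N=\langle e,d_1,\dots,d_5\rangle$
is the Coxeter group whose diagram is a star with centre $e$.
Omitting $d_i$ leaves a subgroup $N_i$ of type $\tilde D_4$, with translation lattice $\Lambda_i$.
Let $N(\lambda_1,\dots,\lambda_5)$ be the quotient of $N$ by the normal closure of the $\Lambda_i(\lambda_i)$.

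The group $\langle b,\dots,f\rangle=N_4\rtimes S_3$ has translation lattice $\Lambda_4$.
The group $\langle a,\dots,e\rangle=N_5\rtimes S_4$ has the weight lattice $\Lambda_5^*$ as its translation lattice,
and $\Lambda_5=\Lambda_5^*(\sqrt2)$. Hence
\begin{equation}\label{eq:star}
G(\lambda\sqrt2,\mu)=N(\mu,\mu,\mu,\mu,\lambda)\rtimes S_4 .
\end{equation}

\subsection{A right-angled subgroup}
Let $U\cong2^4$ consist of the products of an even number of the $d_i$. Put $\gamma_i=\prod_{j\ne i}d_j$, and $x_u=e^u$ for $u\in U$.
Map $N$ onto $S_3$ by $e\mapsto(12)$, $d_i\mapsto(23)$, and let $M$ be the stabiliser of the point $3$.
The Reidemeister--Schreier procedure for these three cosets gives $M=R\rtimes U$, where
\[
R=\langle x_u\ (u\in U)\mid x_u^2=1,\ \ [x_u,x_v]=1\text{ if }uv=d_id_j\rangle .
\]

Identify $u\in U$ with the vector in $\{\pm\frac12\}^5$ that has minus signs at the $d_i$ occurring in $u$.
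We call these 16 vectors \emph{walls}. The vectors $p=\pm\eps_i$, where $\eps_i$ is the standard basis of $\R^5$,
are the \emph{cusps of type $i$}. Write $p\in u$ if $(p,u)>0$.
Two generators $x_u,x_v$ commute unless $u+v$ is a cusp $p$. In that case $u$ and $v$ are \emph{parallel at $p$},
and $uv=\gamma_i$ in $U$, where $i$ is the type of $p$. The eight walls containing $p$ form four parallel pairs, and:
\begin{itemize}
\item[$(*)$] a wall not containing $p$ is parallel to exactly one wall of each pair, at cusps of the four types other than that of $p$.
\end{itemize}

Let $p$ have type $i$, and let $x_j,x_j'$ $(1\le j\le4)$ be the generators for its four pairs.
They lie in a $U$-conjugate of $N_i$, and act on its Euclidean space as the reflections in opposite faces of the cube $[0,1]^4$.
The element $\gamma_i$ is the symmetry in the centre of this cube. The $t_j=x_jx_j'$ are shortest translations,
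and together with $(1,1,1,1)$ they generate the lattice. So the relations at $p$ are
\begin{align*}
\text{level }q\sqrt2:&\quad t_j^q=t_k^{\pm q}\quad(j\ne k,\text{ both signs}),\\
\text{level }q:&\quad t_j^q=1,\qquad \ell_p=\gamma_i^{\,q},
\end{align*}
where $\ell_p$ is the product over $j$ of the alternating words $x_jx_j'x_j\cdots$ of length $q$.
Since $N=MN_i$, imposing these relations at all ten cusps turns $M$ into a subgroup of index 3 in $N(\lambda_1,\dots,\lambda_5)$.
If no $\lambda_i$ is an odd integer, the relators lie in $R$, and this subgroup is $\bar R\rtimes U$, with $\bar R$ the
corresponding quotient of $R$.

\section{Facets of type $(2200)$}\label{sec:row}

By \eqref{eq:star} we have to study $N(\mu,\mu,\mu,\mu,2)$. Use the basis $\gamma_1,\dots,\gamma_4$ of $U$ to regard
the walls as the vertices of a 4-cube, written as subsets of $\{1,2,3,4\}$.
The edges in direction $i$ are the parallel pairs of type $i$. They are divided between the two cusps of type $i$ by the parity
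of the other three coordinates. The cusps of type 5 consist of the even and of the odd vertices.
Level 2 at these cusps says that nonadjacent vertices give commuting generators, and that
\begin{equation}\label{eq:prod}
\prod_{v\text{ even}}x_v=\prod_{v\text{ odd}}x_v=1 .
\end{equation}

\begin{lemma}\label{lem:half}
For every $q\ge 2$ the kernel of $G(2\sqrt2,q\sqrt2)\to G(2\sqrt2,q)$ is a finite $2$-group.
\end{lemma}
\begin{proof}
Take $\mu=q\sqrt2$. At a cusp $p$ of type $i\le4$ the element $\zeta_p:=t_j^q$ is independent of $j$, and $\zeta_p^2=1$.
Every generator of $\bar R$ commutes with both generators of some pair at $p$.
This is clear for the walls containing $p$. For the others it follows from $(*)$, since generators parallel at a cusp of type 5 commute.
So the $\zeta_p$ generate a finite central $2$-subgroup $Z$ of $\bar R$, normalised by $U$.
The kernel is generated by the three $N$-conjugates of $Z$. Each of these is normal in the kernel of the map to $S_3$.
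\end{proof}

\begin{prop}\label{prop:three}
The group $G(2\sqrt2,3)$ is $S_4\times\Omega$, and $G(2\sqrt2,3\sqrt2)$ has order $2^{25}3^75^27$.
\end{prop}
\begin{proof}
Take $\mu=3\sqrt2$ and keep the notation above. Modulo $Z$, adjacent generators satisfy the braid relation.
If $v$ has neighbours $v_1,\dots,v_4$, then by \eqref{eq:prod} $x_v$ commutes with $x_{v_1}\cdots x_{v_4}$. Hence, modulo $Z$,
\[
x_{v_4}^{x_v}=x_v^{x_{v_4}}=x_v^{x_{v_1}x_{v_2}x_{v_3}} .
\]
So $x_{v_4}$ lies in the group generated by $x_v,x_{v_1},x_{v_2},x_{v_3}$ and $Z$.
The vertices $\emptyset$, $1$, $2$, $24$, $3$, $34$, $134$, $1234$ induce a diagram $E_8$. Starting from them, this rule yields in turn
$4$, $14$, $234$, $13$, $124$, $12$, $23$, $123$.
After multiplying the eight generators by suitable elements of $Z$, they satisfy the Coxeter relations of $E_8$.
Thus $\bar R=XZ$, where $X$ is an image of $W(E_8)$.

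Give $\F_2^{16}$ the alternating form defined by adjacency in the cube, and factor out the radical.
The sum of the neighbours of a vertex lies in the radical, so the transvections in the 16 vertices satisfy \eqref{eq:prod}.
They are distinct, and those on the $E_8$ diagram generate $W(E_8)/\{\pm1\}=O_8^+(2){:}2$.
This gives a map of $\bar R/Z$ onto that group.

All generators are conjugate modulo $Z$. Hence $x_v=r_vc_v$, where $c_v\in Z$ and $r_v$ is the image of a reflection of $W(E_8)$.
By the preceding paragraph, the reflections for the eight even vertices are mutually orthogonal. Their product is $-1$,
so by \eqref{eq:prod} the image of $-1$ lies in $Z$. Therefore $\bar R/Z=O_8^+(2){:}2$.
Likewise $(r_ur_v)^3=1$ for an edge $uv$ at the cusp $p$, so $\zeta_p=c_uc_v$.
Going round a square of the cube shows that $\zeta_{\eps_i}\zeta_{-\eps_i}$ is independent of $i$. Thus $|Z|\le2^5$.

On the other hand, the affine functions on $\F_2^4$ and the function $v\mapsto\binom{|v|}{2}$ all respect the relations of $\bar R$.
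They define a map onto $2^6$. Hence $|\bar R|\ge2^6|O_8^+(2)|$, and so $|Z|=2^5$.
By \eqref{eq:star}, $|G(2\sqrt2,3\sqrt2)|=24\cdot3\cdot16\cdot|\bar R|=2^{25}3^75^27$.

At level 3 the group $Z$ is killed, and $\gamma_1,\dots,\gamma_4$ lie in the image of $R$.
So $|G(2\sqrt2,3)|\le24\cdot3\cdot|O_8^+(2){:}2|=|S_4\times\Omega|$.
A surjection onto $S_4\times\Omega$ is constructed without a computer in \cite[Sect.~4]{Pa}.
\end{proof}

\begin{prop}\label{prop:wreath}
If $m\ge3$, then $G(2\sqrt2,2m)$ and $G(2\sqrt2,2m\sqrt2)$ are infinite.
\end{prop}
\begin{proof}
The second group maps onto the first. Let $V=\langle v,v'\rangle\cong2^2$, and let $K$ be generated by $V$ and an involution $r$, subject to
$(ry)^{2m}=1$ for $1\ne y\in V$. The four $V$-conjugates of $r$ generate a Coxeter group with all labels $m$. So $K$ is infinite.

In $K\wr S_4$ let $(ij)_k$ be the monomial transposition with entries $k$ and $k^{-1}$ in positions $ij$ and $ji$.
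Define a homomorphism on $N$ by
\[
e\mapsto(23)_1,\qquad d_1,d_2,d_3\mapsto(12)_1,(12)_v,(12)_{v'},\qquad d_4,d_5\mapsto(34)_1,(34)_r .
\]
Its image contains $S_4$ and the diagonal matrices $(k,k,1,1)$ for $k=v,v',r$, so it is infinite.
The shortest translations of $N_i$ are the conjugates of $e\,e^{\gamma_i}$.
For $i\le3$ this element maps to a diagonal matrix with entries $1$ and $(ry)^{\pm1}$, where $1\ne y\in V$.
For $i=4,5$ it maps to a product $(23)_1(14)_k$, of order 2. Hence $N(2m,2m,2m,2m,2)$ is infinite.
\end{proof}

\section{The case $\bt=(4000)$}\label{sec:four}

By duality and \eqref{eq:star}, $G(2\sqrt2,4)=N(2\sqrt2,\dots,2\sqrt2)\rtimes S_4$.
In this section $\bar R$ is the quotient of $R$ with level $2\sqrt2$ at all ten cusps.
Thus $[x_u,x_v]=z_p$ whenever $u+v=p$. Here $z_p^2=1$, and $z_p$ is central in $X_p:=\langle x_u\mid p\in u\rangle$.
The Weyl group $W(D_5)$ acts on $\bar R$ by permuting the generators.

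\begin{prop}\label{prop:four}
The group $\bar R$ is a finite $2$-group.
\end{prop}

The main step is to show that $z_pz_{p'}$ has $2$-power order for orthogonal cusps $p,p'$.
We study these products near a corner, a cusp and a wall in turn.

\subsection{Corners and cusps}
A \emph{corner} is a vector $w\in\{\pm\frac12\}^5$ with an odd number of minus signs. Again $p\in w$ means $(p,w)>0$.
If $p_1,\dots,p_5$ are the cusps of $w$, we say that $w$ \emph{lies on} the five walls $w-p_i$.
When a corner is fixed we write $z_i=z_{p_i}$, $x_i=x_{w-p_i}$ and $z_i^*=z_i^{x_i}$.
The $x_i$ commute with each other, and $x_i$ commutes with $z_j$ for $j\ne i$.

\begin{lemma}\label{lem:corner}
We have $z_iz_j^*=z_jz_i^*$. The products of two of the elements $z_i,z_i^*$ generate an Abelian group, which each of these elements inverts.
\end{lemma}
\begin{proof}
For $i\neq j$ let $y$ be the generator for the wall $p_i+p_j-w$. Then $y^{x_i}=yz_j$ and $y^{x_j}=yz_i$.
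Comparing $y^{x_ix_j}$ with $y^{x_jx_i}$ gives the first claim.
So $z_3z_1z_3^*=z_1^*=z_2z_1z_2^*=z_2z_1z_3z_2z_3^*$, whence $(z_1z_2z_3)^2=1$. The same holds for any three indices.
Conjugating by $x_1$, and using $z_1z_jz_1^*=z_j^*$, we see that any three of $z_1,\dots,z_5,z_1^*$ have a product of square~1.
Hence each of these six elements inverts every product of two of them. The remaining $z_j^*$ are products of three of them.
\end{proof}

Put $\chi_{w,p}=z_p^*z_p$ for $p\in w$. In an Abelian group containing such elements we use the additive notation
\[
z_pz_{p'}=g_p-g_{p'},\qquad \chi_{w,p}=k_w-2g_p,
\]
with formal symbols $g_p,k_w$. This is consistent, since Lemma~\ref{lem:corner} gives $\chi_{w,p}=\chi_{w,p'}(z_{p'}z_p)^2$.

Now fix a cusp $p$. The group $X_p$ is an image of the reflection group of the cube $[0,1]^4$.
The eight corners containing $p$, and the eight cusps orthogonal to $p$, each meet one wall of every pair at $p$.
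So they correspond to the vertices of the cube, and we choose the origin so that the corners are the even vertices.
Attach $\chi_{w,p}$ to the vertex $w$, and $z_{p'}z_p$ to the vertex $p'$.
Each of these elements is centralised by the reflections that fix its vertex.
Extending equivariantly, we obtain an element $\beta(q)=\beta_p(q)$ for every $q\in\Z^4$. Let $\delta_i$ be the standard basis of $\Z^4$.

\begin{lemma}\label{lem:cusp}
\begin{enumerate}
\item[(a)] We have $\beta(q+4\delta_i)=\beta(q)^{-1}$. The product $\beta(q-\delta_i)\beta(q+\delta_i)$ equals $\beta(q)$ for even $q$,
and $\beta(q)^2$ for odd $q$.
\item[(b)] If $q,q'$ differ in at most two coordinates, then $\beta(q)$ and $\beta(q')$ commute.
\item[(c)] Let $H$ be a hyperplane $q_i=\mathrm{const}$, and $E_H=\langle\beta(q)\mid q\in H\rangle$.
For a unit cube in $H$, the commutator $\omega=[\beta(q),\beta(q')]$ of an odd vertex $q$ with the opposite vertex $q'$ is independent of $q$.
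It is central in $E_H$ and generates $[E_H,E_H]$. The reflections perpendicular to $H$ invert it.
\item[(d)] If $\omega,\omega'$ belong to perpendicular hyperplanes, then $\omega^4$ and $\omega'^4$ commute.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Translation by $4\delta_i$ acts as $z_p$, which inverts every $\beta(q)$.
For even $q$, Lemma~\ref{lem:corner} shows that $\beta(q)$ and the eight $\beta(q\pm\delta_i)$ commute,
and that $z_iz_p\cdot z_i^*z_p=z_p^*z_p$. This is the formula for even $q$.
For odd $q$ the product is therefore $\beta(q-2\delta_i)\beta(q)^2\beta(q+2\delta_i)=\beta(q)^2$.

(b) By (a), the elements in a coordinate plane are generated by those on a unit square. We omit the two constant coordinates and take $(0,0)$ even.
The only pair in doubt is $\beta(0,0)=\beta(1,0)\beta(-1,0)$ and $\beta(1,1)=\beta(1,0)\beta(1,2)$.
Now $\beta(1,2)$ commutes with $\beta(1,0)$, $\beta(2,1)$ and $\beta(2,3)=\beta(2,-1)^{-1}$.
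So it commutes with $\beta(1,0)^{-1}\beta(2,1)\beta(2,-1)=\beta(3,0)=\beta(-1,0)^{-1}$.

(c) Take the cube to be $[0,1]^3$, with even origin. Its vertices generate $E_H$.
Put $\alpha_0=\beta(1,1,1)$, $\kappa_0=\beta(0,0,0)$, $\alpha_1=\beta(1,0,0)$ and $\kappa_1=\beta(0,1,1)$.
By (b), the groups $\langle\alpha_0,\kappa_0\rangle$ and $\langle\alpha_1,\kappa_1\rangle$ commute.
So do the elements $\beta(-1,0,0)=\kappa_0\alpha_1^{-1}$ and $\beta(-1,1,1)=\kappa_1\alpha_0^{-1}$.
Hence $[\alpha_0^{-1},\kappa_0]=[\alpha_1^{-1},\kappa_1]$.
This element is thus the same for all four diagonals, and so it is central.
The reflection in $q_1=0$ fixes $\kappa_0$ and sends $\alpha_0$ to $\kappa_1\alpha_0^{-1}$, so it inverts $\omega$.

(d) The two hyperplanes contain faces of one unit 4-cube. So there are vertex elements $A,\alpha,\alpha'$ with $[\alpha,\alpha']=1$,
$[A,\alpha]=\omega^{\pm1}$ and $[A,\alpha']=\omega'^{\pm1}$.
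Put $A_{ij}=A^{\alpha^i\alpha'^j}$, and $B=A_{10}$, $C=A_{01}$, $D=A_{11}$.
Every row and column of this array is a geometric progression in an Abelian group.
In particular $\langle A,D\rangle$ commutes with $\langle B,C\rangle$.
The equations $[A_{20},A_{21}]=[A_{02},A_{12}]=1$ give
\[
[B^2,C^{-1}]=[D^2,A^{-1}]=[C^2,B^{-1}]=:\nu .
\]
So $\nu$ is central in $\langle B,C\rangle$, and $[B^2,C^2]=\nu^{-2}=[C^2,B^2]$.
Hence $[B^4,C^2]=\nu^{-4}=1$. Finally, $\omega^{\pm4}=A^{-4}B^4$ and $\omega'^{\pm2}=A^{-2}C^2$.
\end{proof}

With the origin at a corner, (a) gives the following formulas, the last one modulo $\omega$:
\begin{equation}\label{eq:exp}
\begin{aligned}
\beta(2)&=2\beta(1)-\beta(0),\\
\beta(2,2)&=2\beta(1,1)-2\beta(1,0)-2\beta(0,1)+\beta(0,0),\\
\beta(2,2,2)&=4\beta(1,1,1)-2\textstyle\sum\beta(1,1,0)+2\sum\beta(1,0,0)-\beta(0,0,0).
\end{aligned}
\end{equation}
Omitted coordinates are zero, and the sums run over permutations of the coordinates. In particular,
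\begin{equation}\label{eq:comm}
[\beta(1,0,0),\beta(0,2,2)]=\omega^2,\qquad[\beta(2,0,0),\beta(0,2,2)]=\omega^4 .
\end{equation}

Let $S=\{p,i,j\}$ be three cusps of a corner $w$, and let $w'$ be the other corner containing them.
With $w$ as origin, the coordinates for $\beta_p$ are indexed by the other four cusps of $w$. Define
\[
\eta_S:=\beta_p(2\delta_i+2\delta_j)=2k_{w'}+k_w-2(g_p+g_i+g_j).
\]
This formula holds in the Abelian group generated by $z_iz_p$, $z_jz_p$, $\chi_{w,p}$ and $\chi_{w',p}$.
That group is the same for the three choices of $p\in S$. Hence $\eta_S$ does not depend on this choice.
By Lemma~\ref{lem:cusp}(a), the generator $x_l$ at $w$ inverts $\eta_S$ if $l\in S$. It centralises $\eta_S$ otherwise.

\subsection{Walls}
A wall $u$ appears as a hyperplane at each cusp $p\in u$. Let $E_p$ be the corresponding group $E_H$,
and let $A_u$ be generated by the five groups $E_p$. It is centralised by $x_u$.
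For a corner $w$, let $\Xi_w=x_1\cdots x_5$.

\begin{lemma}\label{lem:wall}
The five groups $E_p$ have the same commutator subgroup $\langle\omega_u\rangle$. It is central in $A_u$, and $\bar A_u:=A_u/\langle\omega_u\rangle$ is Abelian.
The other generators commuting with $x_u$ normalise $A_u$ and invert $\omega_u$.
Each $z_p$ with $p\in u$ acts on $\bar A_u$ as $-1$. Moreover:
\begin{enumerate}
\item[(a)] if a corner $w$ lies on $u$, and their four common cusps are $S\cup\{p\}$, then $\beta_p(2,2,2)=\eta_S$ in $\bar A_u$;
\item[(b)] if $w$ lies on $u$, then $\Xi_w$ acts on $4\bar A_u$ as $-1$;
\item[(c)] for each $m\in u$, the group $4\bar A_u$ lies in the subgroup generated by the elements $z_pz_{p'}$ and $\chi_{w,p}$ of $A_u$ with $p,p'\ne m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the cusps of $u$ from 1 to 5. Let $w_j$ be the corner on $u$ that misses the cusp $j$, and write $k_j$ for $k_{w_j}$.
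Let $x_{ij}$ be the generator for the wall that differs from $u$ in the coordinates $i$ and $j$.
The group $E_p$ is generated by the Abelian group $T=\langle z_iz_j\rangle$ and the $\chi_{w_j,p}$ with $j\ne p$.
Changing $p$ changes $\chi_{w_j,p}$ by an element of $T$.
So $A_u$ is generated by $T$ and five further elements, and any three of these generators lie in a common $E_p$.
Hence $A_u$ has class at most 2.

The commutator subgroup of $E_p$ is generated by $[z_jz_p,\chi_{w_j,p}]$, for any $j\ne p$.
This does not change when $p$ is replaced by $p'\ne j$, because $z_{p'}z_p$ commutes with both entries.
Any two of the $E_p$ generate $A_u$, and $x_{ij}$ normalises $E_p$ for $p\ne i,j$.
Also, $z_p$ inverts the generators of $E_p$, and $z_pz_{p'}\in A_u$. This proves the claims before (a).

By Lemmas~\ref{lem:corner} and~\ref{lem:cusp}(a), $x_{12}$ acts on $\bar A_u$ by
\[
g_1\mapsto k_2-g_1,\qquad g_2\mapsto k_1-g_2,\qquad k_i\mapsto2g_j+2g_l-k_i\quad(\{i,j,l\}=\{3,4,5\}),
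\]
and fixes the other symbols. So every $x_{ij}$ negates $\theta:=\sum k_j-2\sum g_j\in\bar A_u$.
Then $z_5=[x_{12},x_{34}]$ both fixes and negates $\theta$. Therefore $2\theta=0$, which gives (c).

For (a) and (b) let $w=w_5$. For (a) let $p=4$. By \eqref{eq:exp},
\[
\beta_4(2,2,2)=4(g_4+g_5)+2(g_1+g_2+g_3)-2(k_1+k_2+k_3)-k_5=\eta_{123}-2\theta .
\]
The element $\Xi_w$ inverts the four elements $k_5-2g_i$, $i\le4$, and the four $\eta_S$ with $S\subset\{1,2,3,4\}$.
The subgroup they generate contains $2(g_i-g_j)$ and $2(k_i-k_5)$ for $i,j\le4$.
Since $2\theta=0$, it also contains $4(g_5-g_1)$. So it contains $4\bar A_u$, which gives (b).
\end{proof}

\subsection{Two sign arguments}

\begin{lemma}\label{lem:omega}
The order of $\omega_u$ is a power of $2$.
\end{lemma}
\begin{proof}
Fix a corner $w$, and let $u_i=w-p_i$. Its stabiliser in $W(D_5)$ permutes the five cusps of $w$ as $S_5$.
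Put $y=\eta_{123}$ and $h=\eta_{145}$. At the cusp 2, with coordinates $(q_1,q_3,q_4,q_5)$, Lemma~\ref{lem:wall}(a) gives
\[
\beta(2,2,0,0)=y,\qquad\beta(2,0,2,2)=h\rho,\qquad\text{where }\rho\in\langle\omega_{u_3}\rangle .
\]
Both points lie in the hyperplane $q_1=2$. By \eqref{eq:comm}, $\sigma:=[y,h\rho]$ is the fourth power of a conjugate of $\omega_{u_1}^{\pm1}$.
By Lemma~\ref{lem:cusp}(c) it commutes with $y$ and $h\rho$, and is invariant under the permutations of $\{3,4,5\}$.
By Lemma~\ref{lem:cusp}(d) it commutes with $\rho^4$.

Put $Y=y^4$, $H=h^4$ and $\tau=\sigma^{16}=[Y,H\rho^4]$. Then $\tau$ commutes with $Y$, $H$ and $\rho^4$.
The generator $x_2$ inverts $y$ and $\rho$, and centralises $h$. Hence $[Y,H\rho^{-4}]=(\tau^{x_2})^{-1}$, and
\[
\pi:=[Y,H^2]=(\tau^{x_2})^{-1}\tau
\]
commutes with $Y$ and $H$. The right-hand side is invariant under the permutations of $\{3,4,5\}$, and $[Y,H^2]$ is invariant under $(23)$.
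So $\pi$ is invariant under $(24)(35)$, which exchanges $Y$ and $H$.
Thus $[Y^2,H^2]=\pi^2=[H^2,Y^2]$, and so $[Y^4,H^2]=\pi^4=1$.

Now $z_2z_1$ commutes with $y$. By \eqref{eq:comm}, applied at the cusp 1, it conjugates $h$ to $h\,\omega_{u_3}^{\pm2}$.
So $Y^4$ commutes with $\omega_{u_3}^{16}$, and hence with $(h\rho)^{16}$. That is, $\sigma^{256}=1$. All walls are equivalent under $W(D_5)$.
\end{proof}

\begin{lemma}\label{lem:tors}
If $p,p'$ are orthogonal cusps, the order of $z_pz_{p'}$ is a power of $2$.
\end{lemma}
\begin{proof}
Let $n$ be a power of 2 with $\omega_u^n=1$. Then $y\mapsto y^{2n}$ is a homomorphism on $A_u$ that factors through $\bar A_u$.
Let $B_u$ be the image of $4\bar A_u$ under it.

We claim that every $z_m$ inverts $B_u$. For $m\in u$, it even inverts all $2n$-th powers in $A_u$.
If $-m\in u$, apply Lemma~\ref{lem:wall}(c) to $-m$. Each generator listed there lies in $A_{u'}$ for some wall $u'$ containing $m$.
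So $z_m$ inverts its $2n$-th power, and the claim follows.

Fix a corner $w$, with $u_i=w-p_i$ as before. Write $z_{-i}=z_{-p_i}$, and let $u=-w$, which is a wall.
The elements $z_{-1}z_3\in A_{u_1}$ and $z_3z_{-2}\in A_{u_2}$ commute. Hence
\[
y:=(z_{-1}z_{-2})^{8n}=y_1y_2,\qquad y_i\in B_{u_i},\qquad [y_1,y_2]=1 .
\]
By Lemma~\ref{lem:wall}(b), $\Xi_w$ inverts $y$. Since $y\in A_u$, the generator $x_u$ centralises $y$. So $[x_u,\Xi_w]$ centralises $y$.

On the other hand, $[x_u,\Xi_w]$ is a product of five conjugates of the elements $[x_u,x_i]=z_{-i}$ by elements of $\langle x_1,\dots,x_5\rangle$.
That group normalises $B_{u_1}$ and $B_{u_2}$. By the claim, each of the five factors inverts $y_1$ and $y_2$, and hence $y$. So $y^2=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Let $R_n$ be the quotient of $\bar R$ by the relations $(z_pz_{p'})^n=1$ for all orthogonal $p,p'$.
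By Lemma~\ref{lem:tors}, $\bar R=R_n$ for some power $n$ of 2.
In $R_1$ all $z_p$ are equal and central, so $R_1$ is a finite 2-group.
It suffices to show that the kernel of $R_{2n}\to R_n$ is a finite 2-group.

In $R_{2n}$ we have $\beta(q)^{2n}=1$ for all $q$, and $\bar\chi_w:=\chi_{w,p}^n$ is independent of $p$.
By Lemma~\ref{lem:cusp}(a), for even $q$ the element $\beta(q)^n$ depends only on $q$ modulo 2. So $X_p$ centralises $\bar\chi_w$ for every $p\in w$.
Thus $\bar\chi_w$ commutes with all generators except possibly $x_u$, where $u=-w$. It therefore commutes with all $z_m$.
Each $x_v$ either commutes with $x_u$ or satisfies $x_ux_v=x_vz_mx_u$ for some $m$.
Hence the conjugacy class of $\bar\chi_w$ is $\{\bar\chi_w,\bar\chi_w^{x_u}\}$, and it generates a normal 2-subgroup of order at most 4.

Factor out these 16 subgroups. Now $\beta(q)^n$ depends only on $q$ modulo 2 for odd $q$ as well.
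So $(z_pz_{p'})^n$ is centralised by $X_p$ and by $X_{p'}$.
If a wall $u$ contains neither cusp, choose $m\in u$ orthogonal to both. Then $x_u$ centralises
$(z_pz_{p'})^n=(z_pz_m)^n(z_mz_{p'})^n$. So the elements $(z_pz_{p'})^n$ are central, of order at most 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fin}]
Finiteness and the statements on orders follow from Propositions~\ref{prop:three} and~\ref{prop:four} and Lemma~\ref{lem:half}.

For existence we use the quotient criterion \cite[Thm.~2E17]{MS02}: a quotient of a string Coxeter group is a string C-group
if it maps onto a string C-group, generators to generators, and injectively on the facet subgroup.
Each of our three groups maps onto $G(2\sqrt2,2\sqrt2)$ or $G(2\sqrt2,3)$. By Table~\ref{tab} these are groups of polytopes with facets of type $(2200)$.
So our groups are string C-groups with the correct facets.

It remains to check the vertex figures. For $\mu=3\sqrt2$ their level is a multiple of 3, because of the quotient $G(2\sqrt2,3)$.
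It is a multiple of $\sqrt2$, because of the quotient $S_4=\langle d,e,f\rangle$ obtained by killing $a,b,c$.
For $\mu=4$ or $4\sqrt2$, map $N$ onto $N_4/\Lambda_4(\mu)$ by sending $d_4$ to $d_1$.
For $i=2,3,5$ the element $e\,e^{\gamma_i}$ maps to $e\,e^{d_jd_k}$ for some distinct $j,k$, which has order 2.
So this map factors through $N(\mu,\mu,\mu,\mu,2)$, and the level is exactly $\mu$.
\end{proof}

\section{Nonpositive curvature}\label{sec:cat}

\begin{prop}\label{prop:cat}
If $\lambda\ge4\sqrt2$ and $\mu\ge4$, then $G(\lambda,\mu)$ is infinite.
\end{prop}

Let $L$ be the tessellation $\{3,3,4,3\}$ of $\R^4$ with vertex set $D_4$. Its cells are cross-polytopes of circumradius 1, centred at the points of $D_4^*\setminus D_4$.
Give the cell with centre $c$ the spherical metric in which $q$ is the ray through $(1,q-c)\in\R^5$.
This cell is then the vertex link of a regular Euclidean 5-dimensional cross-polytope.
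The group $[3,3,4,3]$ acts on $L$ by isometries. Its mirrors are the hyperplanes $(q,\alpha)\in\Z$, where $\alpha$ is a shortest vector of $D_4$ or of $D_4^*$.

The complex $L$ is the polar dual of the region of hyperbolic upper half-space above the hemispheres of radius $\sqrt2$ centred at $D_4$.
Any compact part of $L$ has a neighbourhood that is an open subset of the polar dual for finitely many of these hemispheres.
Charney and Davis \cite{CD} proved that the polar dual of a convex polyhedral set in hyperbolic space is CAT(1).
Hence $L$ is locally CAT(1) and has no closed geodesic of length less than $2\pi$.

\begin{lemma}\label{lem:slab}
In $L$, the mirrors $q_1+q_2=0$ and $q_1+q_2=1$ are at distance at least $\pi/6$.
The mirrors $q_1=0$ and $q_1=1$ are at distance at least $\pi/4$.
\end{lemma}
\begin{proof}
On a unit sphere, let $\phi_i=\arcsin\ell_i$ for linear forms $\ell_0,\ell_1$ of norm at most 1. These functions are 1-Lipschitz.
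Where $\ell_0\ge0$, and for $0\le\vartheta\le\pi/2$, the inequality $\phi_0+\phi_1\ge\vartheta$ reads
\[
\ell_1(x)+\ell_0(x)\cos\vartheta\ \ge\ \sin\vartheta\,\sqrt{|x|^2-\ell_0(x)^2}.
\]
This is a convex condition. So it holds on a simplex as soon as it holds at the vertices.

In both cases we may assume that a path joining the two mirrors stays between them.
Using the mirrors perpendicular to both, we fold it into a prism without changing its length.
We call the two ends of the prism the bottom and the top.

In the first case put $s=q_1+q_2$ and $r=(q_1-q_2,\,q_3+q_4,\,q_3-q_4)$. The prism is $0\le s\le1$, $0\le r_3\le r_2\le r_1\le1$.
Its part $s\le r_2$ lies in the cell with centre $(s;r)=(0;1,1,0)$, and its part $s\ge r_2$ in the cell with centre $(1;1,0,0)$.
Let $\phi_0$ be the distance in the first cell to the great sphere $s=0$, and $\phi_1$ the distance in the second to the great sphere $s=1$.
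Since $|q-c|\le1$ in each cell, $\sin\phi_0\ge s/2$ and $\sin\phi_1\ge(1-s)/2$.
The interface $s=r_2$ is a simplex whose vertices have $s\in\{0,1\}$. So $\phi_0+\phi_1\ge\pi/6$ on it.
Develop the two cells side by side in $S^4$. If $x$ and $y$ are the first and last points of the path on the interface,
the length of the path is at least $\phi_0(x)+|xy|+\phi_1(y)\ge\pi/6$.

In the second case the prism is $0\le q_1\le1$, $0\le q_4\le q_3\le q_2\le1-q_3$. It consists of three pieces:
\begin{itemize}
\item $P_0$, given by $q_1+q_3+q_4\le q_2$, in the cell with centre $(0,1,0,0)$;
\item $P_1$, given by $q_2+q_3+q_4\le q_1$, in the cell with centre $(1,0,0,0)$;
\item the closure $P$ of the rest, in the cell with centre $c=(\frac12,\frac12,\frac12,\frac12)$.
\end{itemize}
Note that $P_0\cap P_1\subset P$. On $P_0$ let $\phi_0$ be the distance to the great sphere $q_1=0$. On $P$ define $\psi$ by
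\[
\sin\psi=\frac{\sin(\pi/8)}{2\sqrt2}\cdot\frac{7y_1+y_2}{\sqrt{1+|y|^2}},\qquad y=q-c .
\]
The linear form here has norm $\frac52\sin(\pi/8)<1$. Developing the three pieces in $S^4$ extends $\psi$ to a 1-Lipschitz function on the prism.

The bottom of $P$ is the simplex with vertices
\[
(0,0,0,0),\qquad(0,\tfrac12,\tfrac12,0),\qquad(0,\tfrac23,\tfrac13,\tfrac13),\qquad(0,\tfrac12,\tfrac12,\tfrac12).
\]
At these points $-(7y_1+y_2)/\sqrt{1+|y|^2}$ equals $\sqrt8$, $7/\sqrt6$, $5/\sqrt3$ and $7/\sqrt5$, all at least $\sqrt8$.
So $\psi\le-\pi/8$ on the bottom of $P$.
The simplex $P\cap P_0$ is spanned by the first three of these points and $(1,1,0,0)$, where $\phi_0=\pi/4$ and $\psi=\pi/8$.
So $\phi_0-\psi\ge\pi/8$ on $P\cap P_0$.

Let $x$ and $x'$ be the first and last points of the path in $P$. We have shown that the part before $x$ has length at least $\pi/8+\psi(x)$.
The isometry $(q_1,q_2)\mapsto(1-q_1,1-q_2)$ exchanges top and bottom and negates $\psi$.
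So the part after $x'$ has length at least $\pi/8-\psi(x')$. The part between them has length at least $\psi(x')-\psi(x)$. The sum is $\pi/4$.
\end{proof}

\begin{coro}\label{cor:torus}
If $\lambda\ge4\sqrt2$, the torus $L/D_4(\lambda)$ is CAT(1).
\end{coro}
\begin{proof}
It suffices to show that every noncontractible loop has length at least $2\pi$, cf. \cite[II.4.16]{BH}.
Let the loop have class $0\ne v\in D_4(\lambda)$.
If $\lambda=k\ge6$, then $(v,\alpha)\ge2k$ for some shortest vector $\alpha$ of $D_4$. The loop then crosses at least 12 slabs of width at least $\pi/6$.
If $\lambda=k\sqrt2$ with $k\ge4$, then $v\in2kD_4^*$, and $(v,\alpha)\ge2k$ for some shortest vector $\alpha$ of $D_4^*$.
The loop then crosses at least 8 slabs of width at least $\pi/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cat}]
Take as a chamber for $N$ the Euclidean simplex $\{y_i\ge0,\ \sum y_i\le1\}$ in $\R^5$, where $d_i$ corresponds to the face $y_i=0$, and $e$ to the face $\sum y_i=1$.
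Its part $\Delta$ with $y_1\le y_2\le y_3\le y_4$ is a chamber for $W$.
The Coxeter complex of $W$ is now tiled by regular Euclidean cross-polytopes, and the link of each vertex of this tiling is $L$.
The two such vertices $\eps_5$ and $\eps_4$ of $\Delta$ have stabilisers $N_5\rtimes S_4$ and $N_4\rtimes S_3$.
The full translation lattices of their links are $\Lambda_5^*$ and $\Lambda_4^*$.

Replace these two stabilisers by their quotients by $\Lambda_5^*(\lambda)$ and $\Lambda_4(\mu)=\Lambda_4^*(\mu\sqrt2)$.
This gives a simple complex of finite groups over $\Delta$, with direct limit $G(\lambda,\mu)$.
In its local developments the two links become $L/D_4(\lambda)$ and $L/D_4(\mu\sqrt2)$, and all other links are unchanged.
By Corollary~\ref{cor:torus} the complex of groups is nonpositively curved.
By \cite[II.12.28]{BH}, $G(\lambda,\mu)$ therefore acts on a complete CAT(0) complex with strict fundamental domain $\Delta$ and the given stabilisers.
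No point of $\Delta$ is fixed by all six generators, so the group has no fixed point. Hence it is infinite.
\end{proof}

\section{Three small pairs}\label{sec:small}

\begin{lemma}\label{lem:small}
The groups $G(4,3\sqrt2)$, $G(4,4)$ and $G(3\sqrt2,3\sqrt2)$ are infinite.
\end{lemma}
\begin{proof}
For $G(4,3\sqrt2)$, the group $\bar R$ has level $3\sqrt2$ at the types $1,\dots,4$ and level $2\sqrt2$ at the type 5.
It maps onto the simply laced Coxeter group whose diagram is the 4-cube. That group contains $\tilde A_3$, so it is infinite.

For $G(4,4)$, the levels are $4$ and $2\sqrt2$. For $i=1,2,3$ let $A_i$ and $B_i$ be the generators for the walls with minus signs
in the positions $\{i,4\}$ and $\{i,5\}$, respectively. Send the other ten generators to 1.
On the space with basis $g_1,g_2,g_3,k,k'$ let $A_i$ act by
\[
g_i\mapsto k-g_i,\qquad k'\mapsto2g_j+2g_l-k'\qquad(\{i,j,l\}=\{1,2,3\}),
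\]
fixing the other basis vectors. Let $B_i$ act in the same way, with $k$ and $k'$ exchanged.
These involutions commute, except for the pairs $A_i,B_j$ with $i\ne j$.
They preserve the affine hyperplane through $g_1,g_2,g_3,k/2,k'/2$.
On it, both $(A_iB_j)^2$ and $(A_jB_i)^2$ are the symmetry in the point $g_l$.
So the relations of level 4 hold at $\eps_1,\eps_2,\eps_3$. At the other cusps the surviving generators commute, so the relations hold there too.
The image of $\bar R$ contains a nontrivial translation, and is infinite.

For $G(3\sqrt2,3\sqrt2)$, the levels are $3\sqrt2$ and $3$. The subgroup $R\rtimes\langle\gamma_5\rangle$ of $M$ is normal of index 8.
It contains all the relators, and $U$ permutes them. So it suffices to find an infinite representation of this subgroup in which
parallel generators satisfy the braid relation and $\ell_{\pm\eps_5}=\gamma_5$.

Let $u_i^\pm$ and $v_j^\pm$, $1\le i,j\le4$, be the pairs at $\eps_5$ and $-\eps_5$.
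By $(*)$ there are signs $s_{ij}$ such that $u_i^\sigma$ is parallel to $v_j^\tau$ exactly when $\sigma\tau=s_{ij}$.
Over $\F_3(t)$ take the classical one-parameter family of Hadamard matrices
\[
O=\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&t&-t\\1&-1&-t&t\end{pmatrix}.
\]
Since $4=1$, we have $(O^{-1})_{ji}=1/O_{ij}$.
Let $V^-$ have the bases $m_i$ and $m_j'=\sum_iO_{ij}m_i$, with dual bases $m_i^*$ and $m_j'^*$.
Let $V^+$ have the basis $n_i,n_j'$. Define forms $\nu_i,\nu_j'$ on it by $\nu_i(n_j')=s_{ij}O_{ij}$ and $\nu_j'(n_i)=s_{ij}/O_{ij}$, all other values being zero.
Let $\gamma_5$ act on $V^\pm$ as $\pm1$.
Let the generator for $u_i^\pm$ act on $V^+\oplus V^-$ as the reflection with root $n_i\pm m_i$ and coroot $\frac12(\nu_i\pm m_i^*)$.
Treat $v_j^\pm$ in the same way, using the primed letters.

Each root pairs with its own coroot to $\frac12=2$.
For two distinct walls, the two Cartan entries have product 1 if the walls are parallel, and both vanish otherwise.
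So the braid and commutation relations hold.
The alternating word of length 3 for the pair $u_i^\pm$ is $1-2m_i\otimes m_i^*$, and similarly for $v_j^\pm$.
Hence $\ell_{\pm\eps_5}=\gamma_5$.

Finally, take a closed chain of parallel walls that visits the pairs $u_1,v_1,u_3,v_3$ in turn.
The product of the Cartan entries along it is $\pm t^{\pm1}$.
This product is the trace of the product of the corresponding operators $1-x$, and so is a signed sum of traces of group elements.
In a finite group all traces would be algebraic over $\F_3$. So the image is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
Let $\lambda=|\bs|\le\mu=|\bt|$, and suppose that the polytope is finite.
If $\lambda=2$, then $\mu\le2\sqrt2$ by \cite[Thm.~2]{Pa}.
If $\lambda=2\sqrt2$, then by Proposition~\ref{prop:wreath} the parameter of $\bt$ is odd or at most 4. So the pair is in Table~\ref{tab} or in case (a).
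The level $\lambda=3$ is case (b).
If $\lambda\ge4$, then Proposition~\ref{prop:cat} and duality give $\lambda,\mu\in\{4,3\sqrt2,5\}$.
By Lemma~\ref{lem:small} we have $\mu=5$, which is the dual of case (c).
\end{proof}

By Section~\ref{sec:row}, case (a) is equivalent to the following question. For $q=3,4$ the group below is finite,
and for even $q\ge6$ it is infinite.

\begin{problem}
Take the Coxeter group whose diagram is the 4-cube, with every edge labelled $q$, and add the two relations \eqref{eq:prod}.
For which odd $q\ge5$ is the resulting group finite?
\end{problem}

\end{document}
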